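\documentclass[oneside, 12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Re{\mathop{\mathrm{Re}}}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\UHR}{\mathbb H_{\mathrm R}}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Zn}{\mathcal{Z}_{\scriptscriptstyle\forall}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Step}[2]{\medskip\noindent\textsf{STEP #1.} \textit{#2}}

\begin{document}

\title[A short proof of generalized embeddability]{A short proof of the generalized embeddability theorem for non-elliptic self-maps}
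\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras, D\'{\i}az-Madrigal and Gumenyuk have recently shown that if a non-elliptic holomorphic self-map $\varphi$ of the unit disc commutes with self-maps arbitrarily close to, but different from, the identity, then $\varphi$ is univalent and commutes with a non-trivial continuous one-parameter semigroup. We give a short and elementary proof of this theorem.

The argument is based on the lemmas of Schwarz and Wolff and on Montel's Theorem. It uses neither holomorphic models nor simultaneous linearization, and it does not distinguish between hyperbolic and parabolic self-maps.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

A basic question in holomorphic dynamics is whether the iterates of a self-map $\varphi\in\Hol(\D)$ of the unit disc can be interpolated by a continuous one-parameter semigroup. When this is possible, $\varphi$ is called \textsl{embeddable}. The elements of such a semigroup belong to the \textsl{centralizer}
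$$
 \Zn(\varphi):=\{\psi\in\Hol(\D):\ \psi\circ\varphi=\varphi\circ\psi\}.
$$
Hence, if $\varphi\neq\id_\D$ is embeddable, then $\id_\D$ is an accumulation point of $\Zn(\varphi)$. The converse is false \cite[Example~8.4]{CDG-Centralizer}. However, for \textsl{non-elliptic} self-maps, i.e.\ those without fixed points in~$\D$, Contreras, D\'{\i}az-Madrigal and Gumenyuk proved the following substitute.

\begin{theorem}[{\cite[Theorem~1.1]{CDG-Generalized}}]\label{Thm:main}
Suppose that $\varphi\in\Hol(\D)$ is non-elliptic and that $\id_\D$ is not an isolated point of $\Zn(\varphi)$. Then $\varphi$ is univalent, and there is a non-trivial continuous one-parameter semigroup $(\phi_t)\subset\Zn(\varphi)$.
\end{theorem}

They reached this result in stages. Univalent self-maps and their univalent centralizers were treated in \cite[Theorem~4.4]{CDG-Centralizer}, parabolic self-maps of zero hyperbolic step in \cite{CDG-zero}, and the two remaining cases in \cite{CDG-Generalized}. The hardest case is that of parabolic self-maps of positive hyperbolic step. Its proof rests on holomorphic models, on the simultaneous linearization theory of \cite{CDG-positive}, on a growth estimate for univalent functions, and on a reduction to univalent $\varphi$ by means of invariant subdomains. An analogue for univalent elliptic self-maps has since been obtained by Mino \cite{Mino}, also through linearization.

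The aim of this note is to prove Theorem~\ref{Thm:main} directly and for all cases at once. Given $\psi_n\in\Zn(\varphi)\setminus\{\id_\D\}$ tending to $\id_\D$, we consider the quotients
$$
 \frac{\psi_n(z)-z}{|\psi_n(0)|}.
$$
Thanks to Wolff's Lemma, applied to $\psi_n$ rather than to $\varphi$, a subsequence converges to a function $G$ such that $1/G$ has a univalent primitive~$H$. In the limit, the commutation relation becomes $H\circ\varphi=H+c$, and both assertions of the theorem follow easily.

The closest earlier argument is the one given for hyperbolic $\varphi$ in \cite[Section~4.1]{CDG-Generalized}. It also passes to the limit in quotients of the form $(\psi_n-\id_\D)/c_n$, but the constants $c_n$ and the limit are obtained from a function that linearizes $\varphi$ and all the $\psi_n$ simultaneously. Our point is that no such function is needed beforehand. The other ingredients are known. Extracting a vector field from maps tending to the identity is an idea that goes back to H.~Cartan \cite{Cartan}. The form of $G$ and the univalence of $H$ are as in Berkson and Porta \cite{BP}, and inequality~\eqref{EQ_flow} below is a flow invariance condition of the kind studied in \cite{ARS}. The equations $G\circ\varphi=\varphi'G$ and $H\circ\varphi=H+c$, and the resulting univalence of~$\varphi$, appear in \cite[Section~3]{CDG-Embedding} for a semigroup already known to lie in $\Zn(\varphi)$. No result of these papers is used in our proof.

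Section~\ref{S_prelim} collects the classical facts we need, and Theorem~\ref{Thm:main} is proved in Section~\ref{S_proof}. In Section~\ref{S_concluding}, we show that the proof also yields the embeddability of $\varphi$ in the hyperbolic case.

\section{Preliminaries and auxiliary results}\label{S_prelim}

Everything in this section is classical; see the monographs \cite{Abate,BCD-Book} for background.

\subsection{Notation and terminology}
We write $\Hol(\D)$ for the set of holomorphic self-maps of $\D:=\{z\in\C:|z|<1\}$, with the topology of locally uniform convergence. For $\tau\in\partial\D$, the Cayley map
$$
 C_\tau(z):=\frac{\tau+z}{\tau-z}
$$
takes $\D$ conformally onto $\UHR:=\{w\in\C:\Re w>0\}$.

A \textsl{continuous one-parameter semigroup} is a family $(\phi_t)_{t\ge0}\subset\Hol(\D)$ such that $\phi_0=\id_\D$, $\phi_{s+t}=\phi_s\circ\phi_t$ for all $s,t\ge0$, and $\phi_t\to\id_\D$ as $t\to0^+$. It is \textsl{non-trivial} if $\phi_t\ne\id_\D$ for some~$t$.

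\subsection{Holomorphic self-maps of the unit disc}
By the Schwarz\,--\,Pick Lemma, a self-map $\psi\in\Hol(\D)\setminus\{\id_\D\}$ has at most one fixed point in $\D$, and
\begin{equation}\label{EQ_Schwarz}
 |\psi(z)|\le\frac{|z|+|\psi(0)|}{1+|\psi(0)|\,|z|}\le|z|+|\psi(0)|\,(1-|z|^2),\qquad z\in\D.
\end{equation}
We also need Wolff's boundary version of the Schwarz Lemma. Recall that $\Re C_\tau(z)=(1-|z|^2)/|\tau-z|^2$.

\begin{lemma}[Wolff \cite{Wolff}]\label{LM_Wolff}
If $\psi\in\Hol(\D)$ has no fixed point in $\D$, then there exists $\tau\in\partial\D$ such that $\Re C_\tau(\psi(z))\ge\Re C_\tau(z)$ for all $z\in\D$.
\end{lemma}

\subsection{Functions with non-negative real part}
Assertion (B) below is the Noshiro\,--\,Warschawski Criterion, see e.g.\ \cite[Theorem~2.16]{Duren}.

\begin{lemma}\label{LM_positive}
The following statements hold.
\begin{itemize}
\item[(A)] If $p$ is holomorphic in $\D$ and $\Re p\ge0$, then
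$$
 \frac{1-|z|}{1+|z|}\,|p(0)|\le|p(z)|\le\frac{1+|z|}{1-|z|}\,|p(0)|,\qquad z\in\D.
$$
\item[(B)] If $F$ is holomorphic and non-constant in $\UHR$ and $\Re F'\ge0$, then $F$ is univalent.
\end{itemize}
\end{lemma}

\begin{proof}
The cases of constant $p$ and constant $F'$ are trivial, so by the Open Mapping Theorem we may assume that $\Re p>0$ and $\Re F'>0$. The Schwarz Lemma for $(p-p(0))/(p+\overline{p(0)})$ gives $|p(z)-p(0)|\le|z|\,(|p(z)|+|p(0)|)$, which implies~(A). As for (B), the quotient $(F(b)-F(a))/(b-a)$ is the mean value of $F'$ over the segment $[a,b]$, so its real part is positive.
\end{proof}

\section{Proof of Theorem \ref{Thm:main}}\label{S_proof}

Choose a sequence $(\psi_n)\subset\Zn(\varphi)\setminus\{\id_\D\}$ converging to $\id_\D$. No $\psi_n$ has a fixed point $a\in\D$, since otherwise $\varphi(a)\neq a$ would be a second one. In particular, the numbers $\eps_n:=|\psi_n(0)|$ are positive, and they tend to zero.

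\Step{1}{There is a univalent function $H:\D\to\C$ such that, with $G:=1/H'$ and along a subsequence,}
\begin{equation}\label{EQ_expansion}
 \psi_n(z)=z+\eps_nG(z)+o(\eps_n)\qquad\text{for each }z\in\D.
\end{equation}
Let $\tau_n\in\partial\D$ be the point given by Lemma~\ref{LM_Wolff} for $\psi_n$, and put
\begin{equation}\label{EQ_pn}
 p_n(z):=\frac{C_{\tau_n}(\psi_n(z))-C_{\tau_n}(z)}{\eps_n}
 =\frac{\psi_n(z)-z}{\eps_n}\cdot\frac{2\tau_n}{(\tau_n-\psi_n(z))(\tau_n-z)}.
\end{equation}
Then $\Re p_n\ge0$ and $|p_n(0)|=2/|\tau_n-\psi_n(0)|\to2$. By Lemma~\ref{LM_positive}\,(A) and Montel's Theorem, we may pass to a subsequence for which $\tau_n\to\tau\in\partial\D$ and $p_n\to p$ locally uniformly in~$\D$. We have $\Re p\ge0$ and $|p(0)|=2$, so $p$ has no zeros, again by Lemma~\ref{LM_positive}\,(A).

The last factor in \eqref{EQ_pn} tends to $2\tau/(\tau-z)^2=C_\tau'(z)$. Therefore, \eqref{EQ_expansion} holds with $G:=p/C_\tau'$. Let $H$ be a primitive of $1/G$. The derivative of $H\circ C_\tau^{-1}$ equals $(1/p)\circ C_\tau^{-1}$, which has non-negative real part. Hence $H$ is univalent by Lemma~\ref{LM_positive}\,(B).

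\Step{2}{The self-map $\varphi$ is univalent.}
Using \eqref{EQ_expansion} at the points $z$ and $\varphi(z)$, we get
\begin{align*}
 \varphi(\psi_n(z))&=\varphi(z)+\eps_n\,\varphi'(z)G(z)+o(\eps_n),\\
 \psi_n(\varphi(z))&=\varphi(z)+\eps_n\,G(\varphi(z))+o(\eps_n).
\end{align*}
The left-hand sides coincide. Thus $\varphi'G=G\circ\varphi$, that is, $(H\circ\varphi)'=H'$. Consequently,
\begin{equation}\label{EQ_Abel}
 H\circ\varphi=H+c\qquad\text{for some }c\in\C.
\end{equation}
Since $H+c$ is injective, so is $\varphi$.

\Step{3}{The domain $\Omega:=H(\D)$ satisfies $\Omega+t\subset\Omega$ for all $t\ge0$.}
By \eqref{EQ_Schwarz}, we have $|\psi_n(z)|^2-|z|^2\le2\eps_n(1-|z|^2)$. Dividing by $2\eps_n$ and using \eqref{EQ_expansion}, we obtain
\begin{equation}\label{EQ_flow}
 \Re\big(\overline z\,G(z)\big)\le1-|z|^2,\qquad z\in\D.
\end{equation}
Suppose that for some $w\in\Omega$ the ray $\{w+t:t\ge0\}$ leaves $\Omega$, and let $T>0$ be the smallest number with $w+T\notin\Omega$. The curve $z(t):=H^{-1}(w+t)$, $0\le t<T$, satisfies $z'(t)=G(z(t))$. By \eqref{EQ_flow}, the function $u(t):=1-|z(t)|^2$ satisfies $u'\ge-2u$, and hence $u(t)\ge e^{-2T}u(0)$ for all $t\in[0,T)$. So the curve stays in a compact set $K\subset\D$. As $H(K)$ is closed, $w+T\in H(K)\subset\Omega$, which is a contradiction.

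\Step{4}{Construction of the semigroup.}
By Steps 1 and 3, the formula
$$
 \phi_t:=H^{-1}\circ(H+t),\qquad t\ge0,
$$
defines holomorphic self-maps of $\D$. They clearly form a non-trivial one-parameter semigroup, which is continuous because $H^{-1}$ is uniformly continuous on compact subsets of~$\Omega$. Finally, \eqref{EQ_Abel} gives
$$
 H\circ\phi_t\circ\varphi=H+c+t=H\circ\varphi\circ\phi_t.
$$
Since $H$ is injective, $\phi_t\in\Zn(\varphi)$ for all $t\ge0$. \qed

\section{Concluding remarks}\label{S_concluding}

\begin{remark}
The construction of $H$ and $(\phi_t)$ involves only the maps $\psi_n$, and it applies to any sequence of non-elliptic self-maps tending to $\id_\D$. Steps 2 and 4 then show that \textit{every} self-map commuting with all the $\psi_n$ is univalent, is conjugated by the same function $H$ to a translation, and commutes with~$(\phi_t)$.
\end{remark}

It is also shown in \cite[Section~4.1]{CDG-Generalized} that a hyperbolic self-map satisfying the hypothesis of Theorem~\ref{Thm:main} is embeddable. This too can be deduced from \eqref{EQ_Abel}. Recall that $\varphi$ is \textsl{hyperbolic} if its angular derivative $\lambda$ at its Denjoy\,--\,Wolff point $\sigma\in\partial\D$ is less than~$1$. In this case, Julia's Lemma gives $\Re C_\sigma\circ\varphi\ge\lambda^{-1}\Re C_\sigma$. Since $\log\Re w$ is a Lipschitz function for the hyperbolic distance in $\UHR$, it follows that
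\begin{equation}\label{EQ_displacement}
 \inf_{z\in\D}\rho_\D\big(z,\varphi(z)\big)>0,
\end{equation}
where $\rho_\D$ denotes the hyperbolic distance in $\D$.

\begin{corollary}
If the self-map $\varphi$ in Theorem~\ref{Thm:main} is hyperbolic, then it is embeddable.
\end{corollary}

\begin{proof}
We keep the notation of Section~\ref{S_proof}. By \eqref{EQ_Abel}, $c\neq0$ and $\Omega+c\subset\Omega$.

Suppose that $c\notin\R$. Join a point $w_0\in\Omega$ to $w_0+c$ by an arc in $\Omega$. Each point of the segment $[w_0,w_0+c]$ has the same imaginary part as some point of this arc. By Step~3, it follows that $[w_0,w_0+c]+T\subset\Omega$ for some $T>0$. Hence $\Omega$ contains the sector $\{w_0+T+sc+t:s,t\ge0\}$, and so it contains discs of arbitrarily large radius $R>|c|$. If $w$ is the centre of such a disc and $z:=H^{-1}(w)$, then the Schwarz\,--\,Pick Lemma for $\zeta\mapsto H^{-1}(w+R\zeta)$ gives $\rho_\D(z,\varphi(z))\le\rho_\D(0,c/R)$. For large $R$, this contradicts \eqref{EQ_displacement}.

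Thus $c\in\R$. If $c>0$, then $\varphi=\phi_c$. If $c<0$, then Step~3 and the inclusion $\Omega+c\subset\Omega$ show that $\Omega+t\subset\Omega$ for all real~$t$, and $\varphi$ belongs to the semigroup formed by the maps $H^{-1}\circ(H-t)$, $t\ge0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abate} M. Abate, \textit{Holomorphic dynamics on hyperbolic Riemann surfaces}, De Gruyter, Berlin, 2023.

\bibitem{ARS} D. Aharonov, S. Reich, and D. Shoikhet, \textit{Flow invariance conditions for holomorphic mappings in Banach spaces}, Math. Proc. R. Ir. Acad. \textbf{99A} (1999), 93--104.

\bibitem{BP} E. Berkson and H. Porta, \textit{Semigroups of analytic functions and composition operators}, Michigan Math. J. \textbf{25} (1978), 101--115.

\bibitem{BCD-Book} F. Bracci, M. D. Contreras, and S. D\'{\i}az-Madrigal, \textit{Continuous semigroups of holomorphic self-maps of the unit disc}, Springer, Cham, 2020.

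\bibitem{Cartan} H. Cartan, \textit{Sur les groupes de transformations analytiques}, Hermann, Paris, 1935.

\bibitem{CDG-Centralizer} M. D. Contreras, S. D\'{\i}az-Madrigal, and P. Gumenyuk, \textit{Centralizers of non-elliptic univalent self-maps and the embeddability problem in the unit disc}, arXiv:2311.04134.

\bibitem{CDG-Embedding} \bysame, \textit{Criteria for extension of commutativity to fractional iterates of holomorphic self-maps in the unit disc}, arXiv:2406.00847.

\bibitem{CDG-zero} \bysame, \textit{Simultaneous linearization and centralizers of parabolic self-maps I: zero hyperbolic step}, arXiv:2508.02809.

\bibitem{CDG-positive} \bysame, \textit{Simultaneous linearization and centralizers of parabolic self-maps II: positive hyperbolic step}, arXiv:2607.19527.

\bibitem{CDG-Generalized} \bysame, \textit{On generalized embeddability of a non-elliptic self-map}, arXiv:2610.19225.

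\bibitem{Duren} P. L. Duren, \textit{Univalent functions}, Springer, New York, 1983.

\bibitem{Mino} A. Mino, \textit{Centralizers of elliptic univalent self-maps and the embeddability problem in the unit disc}, arXiv:2611.08944.

\bibitem{Wolff} J. Wolff, \textit{Sur une g\'en\'eralisation d'un th\'eor\`eme de Schwarz}, C. R. Acad. Sci. Paris \textbf{182} (1926), 918--920.

\end{thebibliography}

\end{document}
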